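\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\pf}[1]{\par\smallskip\noindent{\em #1:}\quad}
\newcommand{\done}{\hfill$\blacksquare$\par\smallskip}
\begin{document}
\title{Exact formula, higher order asymptotics\\ and error exponent in intrinsic randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi determined the optimal sizes of fixed-length source coding and intrinsic randomness up to a factor $e^{o(\sqrt n)}$, and asked for the next order. We determine the optimal size of intrinsic randomness exactly, at finite length, for every source whose information spectrum is sufficiently spread out. The third and fourth order terms follow, and a single code is optimal for both tasks. For i.i.d.\ sources on a finite alphabet we then treat exponentially small errors. If some probability is transcendental, the exact formula holds at every rate above the min-entropy. If all probabilities are algebraic, it can fail. In both cases we obtain the optimal error exponent at every rate, for almost all output sizes.
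\end{abstract}

\section{Introduction}
Intrinsic randomness is the task of turning the output of a known source into a nearly uniform random number by a deterministic map \cite{VV,Han}. Let $M^*$ be the largest size attainable with variational distance at most $\epsilon$. The main theorem of Hayashi \cite[Theorem 3]{H08} expresses $\log M^*$, and the optimal length of fixed-length source coding, up to $o(\sqrt n)$ by quantiles of $-\log p_n(\omega)$. For an i.i.d.\ source it gives
\[
\log M^*=nH+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n).
\]
The third order is posed there as an open problem.

In source coding the optimal code simply keeps the most probable elements, and its expansion is known up to the constant term \cite{Str,KV,H18}. Intrinsic randomness is a partition problem, and less is known. Its second order theory has been extended to mixed sources \cite{NH}, side information \cite{WH} and other criteria \cite{BCT}. The finest expansions that we know are those of \cite[Theorem 1]{H18}, whose upper and lower bounds differ by $\frac12\log n+O(1)$. For exponentially small errors, Hayashi \cite[Theorem 4]{H13} found the optimal exponent above a critical rate. Regula and Cheng \cite{RC} found the exponent of $4$-universal hashing at all rates. To our knowledge, the exponent of the best source-dependent map has remained open below the critical rate.

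We first remove the error term from Hayashi's theorem. Let $Z$ be an independent exponential random variable of mean one. Under a mild condition,
\[
M^*=\bigl\lfloor\exp\bigl(\text{the $\epsilon$-quantile of }-\log p_n(\omega)+Z\bigr)\bigr\rfloor .
\]
That is, the known smooth min-entropy converse is attained with equality. Without any condition, it is attained up to a constant factor.

It is then natural to conjecture that, for i.i.d.\ sources, this converse is exact at every rate where it is nonzero. We prove the conjecture whenever some probability is transcendental, and we disprove it in general. For algebraic sources there is a second obstruction, which comes from the product formula of number fields. The two obstructions together determine the error exponent for almost all sizes.

Several of our tools are classical. The greedy rule is Graham's \cite{Gra}, and Lemma \ref{pack} is a standard bin packing estimate (cf.\ \cite{JDU}). Algebraic biases were used for the exact simulation of dice in \cite{Fel}. Our converses use Szemer\'edi's cube argument \cite{Sze} and, as in Mahler \cite{Mah}, Ridout's theorem.

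Section II fixes notations. Section III gives the exact formula, Section IV the expansions, and Section V the consequence for source coding. Section VI treats the whole range of rates. The proofs are collected in Section VII.

\section{Notations of information spectrum}
Logarithms are natural. Let $p$ be a distribution with positive masses on a finite or countable set $\Omega$. For a map $\phi:\Omega\to\{1,\dots,M\}$, we call $\phi^{-1}(j)$ a \emph{bin} and $q_j=p(\phi^{-1}(j))$ its \emph{load}. The error of $\phi$ is
\[
\frac12\sum_j\Bigl|q_j-\frac1M\Bigr|=\sum_j\Bigl(q_j-\frac1M\Bigr)^+=\sum_j\Bigl(\frac1M-q_j\Bigr)^+ .
\]
The last two sums are the \emph{excess} and the \emph{deficit}. Let $\varepsilon(M|p)$ be the infimum of the error over $\phi$, and let $M^*(\epsilon|p)$ be the largest $M$ with $\varepsilon(M|p)\le\epsilon$. For real $K>0$, put
\begin{equation}\label{Delta}
\Delta(K|p)=\sum_\omega\Bigl(p(\omega)-\frac1K\Bigr)^+=\Pr\{-\log p(\omega)+Z\le\log K\}.
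\end{equation}
For $0<\epsilon<1$, let $K(\epsilon|p)$ be the unique solution of $\Delta(K|p)=\epsilon$. Its logarithm is the smooth min-entropy. Since $t\mapsto(t-1/M)^+$ is superadditive, we have the known converse (see \cite{WH} and \cite[Section III]{RC})
\begin{equation}\label{conv}
\varepsilon(M|p)\ge\Delta(M|p),\qquad M^*(\epsilon|p)\le\lfloor K(\epsilon|p)\rfloor .
\end{equation}
The concentration of the spectrum is measured by
\[
L(p)=\sup_x\,p\{x\le-\log p(\omega)\le x+1\}.
\]
The \emph{greedy map} takes the elements in order of nonincreasing mass and puts each into a bin of least current load.

\section{Exact formula for general sources}
\begin{thm}\label{T1}
Let $p$ be any distribution, $0<\epsilon<1$, and $K=K(\epsilon|p)$.

(a) Put $\kappa=\lceil1/\epsilon\rceil-1$. Then $\varepsilon(M|p)\le\epsilon$ for every $M\le K/\kappa$. No number smaller than $\kappa$ has this property for all $p$.

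(b) Assume that
\begin{equation}\label{cond}
\epsilon\ge\tfrac12\qquad\text{or}\qquad L(p)\bigl(3+\log\tfrac1\epsilon\bigr)\le\tfrac12 .
\end{equation}
Then the greedy map has error at most $\epsilon$ for every $M\le K$, and error exactly $\Delta(M|p)$ for every $M\ge K$. In particular,
\begin{equation}\label{exact}
M^*(\epsilon|p)=\lfloor K(\epsilon|p)\rfloor .
\end{equation}
\end{thm}

For an arbitrary sequence $\{p_n\}$, part (a) and (\ref{conv}) determine $\log M^*$ up to $O(1)$, in place of the $o(\sqrt n)$ of \cite{H08}. If $(-\log p_n(\omega)-na)/\sqrt n$ has a continuous limit distribution, then $L(p_n)\to0$, so (\ref{exact}) holds for all large $n$.

\section{Third and fourth order asymptotics}
Let $P$ be a distribution on a finite or countable alphabet. Assume that $-\log P(\omega)$ has mean $H$, variance $V>0$ and finite third central moment $\mu_3$. With $\Phi$ the standard normal distribution function, put
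\[
z=\Phi^{-1}(\epsilon),\qquad x_n=nH+\sqrt{nV}\,z+\frac{\mu_3}{6V}(z^2-1).
\]
\begin{thm}\label{T2}
Fix $0<\epsilon<1$. If $-\log P$ is non-lattice, then
\[
\log M^*(\epsilon|P^n)=x_n+1+o(1).
\]
If $-\log P$ takes its values in $a+h\mathbb Z$, with $h$ maximal, then
\[
\log M^*(\epsilon|P^n)=x_n+c_h-h\tau_n-\log\bigl(1-\tau_n(1-e^{-h})\bigr)+o(1),
\]
where $c_h=\frac h2\coth\frac h2$ and $\tau_n$ is the fractional part of $(x_n+c_h-na)/h$.
\end{thm}
\begin{rem}\rm
In the non-lattice case the upper bound is due to \cite{H18}; the new fact is that it is attained. In the lattice case \cite{H18} states a constant term for the upper bound, whereas our calculation gives an oscillating one.
\end{rem}

Next consider an irreducible aperiodic finite Markov chain with entropy rate $H$ and varentropy rate $V>0$. The distribution function of $(-\log p_n(\omega)-nH)/\sqrt{nV}$ is uniformly within $O(n^{-1/2})$ of $\Phi$ \cite{Nag,KV}. This remains true when $Z$ is added to $-\log p_n(\omega)$. Hence (\ref{exact}) gives
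\[
\log M^*(\epsilon|p_n)=nH+\sqrt{nV}\,\Phi^{-1}(\epsilon)+O(1).
\]

\section{Relation to Folklore for source coding}
The folklore claim that well compressed data are nearly uniform fails for the variational distance. Indeed, the decoding error of a code and the error of its encoder sum to at least $\min_S\frac12\|p-p_{U,S}\|_1$, where $p_{U,S}$ is uniform on $S$ \cite[Theorem 4]{H08}. At a fixed size we obtain the exact answer.
\begin{cor}
Assume (\ref{cond}) and $K(\epsilon|p)\le M\le|\Omega|$. Let $S_M$ consist of $M$ most probable elements. Among codes of size $M$, one code minimizes both errors simultaneously. The minima are $p(S_M^c)$ and $\Delta(M|p)$, and their sum is $\frac12\|p-p_{U,S_M}\|_1$.
\end{cor}
This follows from Theorem \ref{T1}(b), because the greedy map is injective on $S_M$, and $S_M$ contains every element of mass above $1/M$. Thus the two tasks conflict only in the choice of $M$.

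\section{The whole range of rates}
From now on, $P=(P_1,\dots,P_d)$ is a non-uniform distribution with all $P_i>0$ and entropy $H$. Put $P_{\max}=\max_iP_i$ and $H_\infty=-\log P_{\max}$. Write $\varepsilon_n(M)=\varepsilon(M|P^n)$ and $\Delta_n(M)=\Delta(M|P^n)$. A sequence $M_n$ has \emph{rate} $R$ if $\frac1n\log M_n\to R$. For $0<R<H$ with $R\ne H_\infty$, Cram\'er's theorem and (\ref{Delta}) give
\begin{equation}\label{E}
-\frac1n\log\Delta_n(M_n)\to E(R):=\sup_{s\ge0}\Bigl\{-sR-\log\sum_iP_i^{1+s}\Bigr\}.
\end{equation}
Here $E(R)=\infty$ for $R<H_\infty$.

We define a second exponent $A(R)$. If some $P_i$ is transcendental, put $A(R)=\infty$. Otherwise let $F=\mathbb Q(P_1,\dots,P_d)$, with ring of integers $\cO$. For each embedding $\sigma:F\to\mathbb C$ and each nonzero prime ideal $\fp$ of $\cO$, put
\[
\alpha_\sigma(R)=\max_{Q:H(Q)\ge R}\Bigl\{H(Q)-R+\sum_iQ_i\log|\sigma P_i|\Bigr\},\qquad
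\beta_\fp(R)=\min_{Q:H(Q)\ge R}\sum_iQ_i\ord_\fp P_i ,
\]
where $Q$ runs over distributions on $\{1,\dots,d\}$. With $\mathrm N$ the ideal norm, define
\begin{equation}\label{A}
A(R)=\sum_\sigma\alpha_\sigma(R)-\sum_\fp\beta_\fp(R)\log\mathrm N\fp .
\end{equation}
Only the finitely many primes at which some $P_i$ is not a unit contribute; we call them \emph{relevant}. For the inclusion $\iota:F\subset\mathbb R$ we have $\alpha_\iota(R)=-R$, attained at $Q=P$. Taking every $Q$ uniform and using the product formula gives $A(R)\ge\log d-R>0$.

\begin{thm}\label{T3}
Let $0<R<H$.

(a) Let $B<A(R)$, and let $M_n$ have rate $R$ with $M_nP_{\max}^n\notin(1-n^{-2},1)$. (The last condition is automatic for large $n$ if $R\ne H_\infty$.) Then, for large $n$,
\[
\Delta_n(M_n)\le\varepsilon_n(M_n)\le\max\{\Delta_n(M_n),e^{-nB}\}.
\]

(b) Let $B>A(R)$. The proportion of integers $M\in[e^{nR},2e^{nR}]$ with $\varepsilon_n(M)\le e^{-nB}$ tends to $0$.

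Consequently, for $M$ drawn uniformly from these integers,
\begin{equation}\label{rel}
-\frac1n\log\varepsilon_n(M)\to\min\{E(R),A(R)\}\quad\text{in probability.}
\end{equation}
If $R>H_\infty$ and $E(R)<A(R)$, then every sequence of rate $R$ satisfies $\varepsilon_n(M_n)=\Delta_n(M_n)$ for large $n$.
\end{thm}

\begin{rem}\rm
The range covered by \cite[Theorem 4]{H13} is the one where the supremum in (\ref{E}) is attained at some $s\le1$. There $E(R)\le H-R<A(R)$, so we obtain the error itself, and not only its exponent.

At lower rates the exact formula can fail. For $P=(\frac25,\frac15,\frac15,\frac15)$ and $R\le\log3$ we have $A(R)=\log5-R$. Thus $A(H_\infty)=\log2<\log\frac52=E(H_\infty)$, and $A<E$ on an interval above $H_\infty$.
\end{rem}

For transcendental sources the formula holds for all sizes at once.
\begin{thm}\label{T4}
(a) If some $P_i$ is transcendental, then for all large $n$,
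\[
\varepsilon_n(M)=\Delta_n(M)\qquad\text{for every }M\ge P_{\max}^{-n}+1 .
\]
(b) For Lebesgue almost every $P$ there are $c,C>0$ such that, for all large $n$,
\[
e^{-Cn^d}\le\varepsilon_n(M)\le e^{-cn^d}\qquad\text{for every }2\le M\le(1-n^{-2})P_{\max}^{-n}.
\]
\end{thm}

For algebraic sources, exceptional sizes in (\ref{rel}) do occur. We settle the most natural case, that of rational sources and outputs consisting of bits. For rational $P$, put
\[
R_0=\sup\{R\in[0,\log d]:\ \beta_2(R)\le-R/\log2,\ \ \beta_\ell(R)\le0\text{ for all odd primes }\ell\}.
\]
The set contains $0$, because $\sum_iP_i=1$.
\begin{thm}\label{T5}
Let $P$ be rational, $0<R<H$ and $R\ne H_\infty$. Let $M_n$ be powers of two with rate $R$. If $R>R_0$, then $-\frac1n\log\varepsilon_n(M_n)\to\min\{E(R),A(R)\}$. If $R<R_0$, then $\varepsilon_n(M_n)=\Delta_n(M_n)$ for large $n$. In particular, the error is eventually zero when $R<\min\{R_0,H_\infty\}$.
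\end{thm}

\section{Proof of theorems}
\subsection{Proof of Theorem \ref{T1}}
\begin{lem}\label{pack}
Let $\kappa$ be a positive integer. Positive masses, each at most $c/\kappa$ and with sum at most $Mc\kappa/(\kappa+1)$, can be put into $M$ bins with loads at most $c$.
\end{lem}
\pf{Proof} Use the greedy rule, and suppose that $t$ is the first mass that does not fit. Every load then exceeds $c-t\ge(\kappa-1)c/\kappa$. So every bin holds at least $\kappa$ masses, none smaller than $t$. Its load is at least $\max\{\kappa t,c-t\}\ge c\kappa/(\kappa+1)$. Together with $t$, these loads exceed the total mass.\done

\pf{Proof of (a)} The truncated masses $\min\{p(\omega),1/K\}$ are at most $1/(\kappa M)$, and their sum is $1-\epsilon\le\kappa/(\kappa+1)$. Lemma \ref{pack} packs them with no excess. Restoring the removed mass creates an excess of at most $\epsilon$.

For $\kappa=1$, sharpness follows from (\ref{conv}). For $\kappa\ge2$ we have $(1-\epsilon)\kappa>\kappa-1$, so it suffices to refute each $\kappa'<\kappa$ with $(1-\epsilon)\kappa'>\kappa-1$. Let $K=(N+1)/(1-\epsilon)$, and let $p$ have $N$ masses $1/K$ and one mass $\epsilon+1/K$. Then $K=K(\epsilon|p)$. Take $M=\lfloor K/\kappa'\rfloor$ with $N$ large. In any bin, each small mass after the first $\kappa-1$ adds at least $\kappa/K-1/M$ to the excess. By superadditivity, the error is at least
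\[
\epsilon-\frac1M+\bigl(N-(\kappa-1)M\bigr)\Bigl(\frac\kappa K-\frac1M\Bigr).
\]
As $N\to\infty$, this tends to $\epsilon+\bigl(1-\epsilon-\frac{\kappa-1}{\kappa'}\bigr)(\kappa-\kappa')>\epsilon$.

\pf{Proof of (b)} We first show that
\begin{equation}\label{dust}
\epsilon+p\{p(\omega)\le\epsilon/K\}\ge\tfrac12 .
\end{equation}
This is clear if $\epsilon\ge\frac12$. Otherwise, cut the range of $-\log p(\omega)$ into unit intervals on both sides of $\log K$. This gives
\[
1-\epsilon-p\{p(\omega)\le\epsilon/K\}=\sum_{p(\omega)>\epsilon/K}\min\Bigl\{p(\omega),\frac1K\Bigr\}
\le L(p)\Bigl(\Bigl\lceil\log\frac1\epsilon\Bigr\rceil+\sum_{j\ge0}e^{-j}\Bigr)\le\frac12 .
\]

Let $M\le K$, and suppose that the greedy map has error $\epsilon'>\epsilon$. During the procedure the deficit decreases to $\epsilon'$. Call a step an \emph{overflow} if its bin was nonempty and now has load above $1/M$. Without overflows the excess would be $\Delta(M|p)\le\epsilon$, so an overflow occurs.

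Just before an overflow with mass $t$, every load exceeds $1/M-t$ and is at least $t$. The deficit at that time is therefore less than $Mt$ and at most $\frac12$. In particular, every overflow has $t>\epsilon'/M>\epsilon/K$. Hence the elements of mass at most $\epsilon/K$ come after an overflow, when no bin is empty, and they cause none. Each of them lowers the deficit by its whole mass. Thus $\epsilon'\le\frac12-p\{p(\omega)\le\epsilon/K\}\le\epsilon$ by (\ref{dust}), a contradiction.

For $M\ge K$, the number $\Delta(M|p)\ge\epsilon$ also satisfies (\ref{cond}). Applying the result just proved to it, and using (\ref{conv}), completes the proof.\done

\subsection{Proof of Theorem \ref{T2}}
Put $S_n=-\log P^n(\omega)$ and $G_n(x)=\Pr\{S_n+Z\le x\}$. The central limit theorem gives $L(P^n)\to0$. By (\ref{exact}), it suffices to solve $G_n(x)=\epsilon$ up to $o(1)$. Define
\[
\Psi_n(x)=\Phi(y)-\frac{\mu_3(y^2-1)}{6V^{3/2}\sqrt n}\Phi'(y),\qquad y=\frac{x-nH}{\sqrt{nV}}.
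\]
Esseen's theorem \cite[XVI.4]{Feller} states that $\Pr\{S_n\le x\}=\Psi_n(x)+o(n^{-1/2})$. This is uniform in all $x$ in the non-lattice case, and in the midpoints of the lattice otherwise. Since $\Psi_n''=O(1/n)$, every random variable $W$ of finite variance satisfies, for $x=x_n+O(1)$,
\[
\mathbb E\,\Psi_n(x-W)=\epsilon+\frac{\Phi'(z)}{\sqrt{nV}}(x-x_n-\mathbb EW)+O(1/n).
\]
The choice $W=Z$ proves the non-lattice case.

In the lattice case, for $x\in na+h\mathbb Z$ we have $G_n(x)=\Pr\{S_n\le x-W\}$ with $W=h\lfloor Z/h\rfloor+h/2$. Here $x-W$ is a midpoint and $\mathbb EW=c_h$. By (\ref{Delta}), $G_n(x+\theta)$ is affine in $e^{-\theta}$ for $0\le\theta\le h$. Hence, for lattice points $x=x_n+O(1)$,
\[
G_n(x+\theta)=\epsilon+\frac{\Phi'(z)}{\sqrt{nV}}\Bigl(x+h\frac{1-e^{-\theta}}{1-e^{-h}}-x_n-c_h\Bigr)+o(n^{-1/2}).
\]
The bracket is a continuous function of $x+\theta$ whose slope is bounded below by a positive constant. It vanishes when $x=x_n+c_h-h\tau_n$ and $1-e^{-\theta}=\tau_n(1-e^{-h})$.\done

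\subsection{Reduction to an approximation problem}
A \emph{type} is a vector $k$ of letter counts, with sum $n$ unless stated otherwise. Let $N_k$ be the number of its sequences and $w_k=\prod_iP_i^{k_i}$ their common mass. There are at most $(n+1)^d$ types. We have $N_k\le e^{nH(k/n)}$, and $\log N_k=nH(Q)+O(\log n)$ when $k=nQ+O(1)$. A \emph{walk} is a sequence of types with bounded steps. A type is \emph{balanced} if its coordinates differ by at most one.

Put $\eta=n^{-2}$, and consider sizes with
\begin{equation}\label{range}
\log M\le nH-(3+4\sqrt V)\sqrt n,\qquad MP_{\max}^n\notin(1-\eta,1).
\end{equation}
The types in $\cG=\{k:N_k\ge Me^{\sqrt n}\}$, and their sequences, are called \emph{abundant}. Define
\[
b_k=\frac{\eta N_k}{4M},\qquad Y=\Bigl\{\sum_{k\in\cG}a_kw_k:\ a_k\in\mathbb Z,\ |a_k|\le b_k\Bigr\},\qquad T=\frac{e^{-\sqrt n/2}}M .
\]
We say that $Y$ is \emph{$\rho$-dense} if every $t\in[0,T]$ is within $\rho$ of $Y$. Note that
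\begin{equation}\label{budget}
b_k\ge e^{\sqrt n}/(4n^2)\ \text{ for }k\in\cG,\qquad e^{nH(Q)}T=o(b_k)\ \text{ for }k=nQ+O(1).
\end{equation}

\begin{lem}\label{red}
Let $n\ge n_0(P)$ and assume (\ref{range}). If $Y$ is $\rho$-dense, then $\varepsilon_n(M)\le\max\{\Delta_n(M),5n^2M\rho\}$.
\end{lem}
\pf{Proof} Write $\Delta=\Delta_n(M)$. By Chebyshev's inequality, the sequences of mass at least $e^{-2\sqrt n}/M$ have total mass at most $1/16$. So the non-abundant sequences have total mass at most $\frac1{16}+(n+1)^de^{-\sqrt n}\le\frac18$. An abundant sequence has mass at most $e^{-\sqrt n}/M$.

\emph{Step 1.} Give each sequence of mass above $(1-\eta)/M$ a bin of its own. This leaves $M'\ge3M/4$ bins. The used bins have excess $\Delta$. We claim that their deficit $D$ is at most $\Delta/2$. If $MP_{\max}^n\le1-\eta$, no bin is used. Otherwise $MP_{\max}^n\ge1$, so a sequence with mass in $((1-\eta)/M,1/M)$ contains a letter of non-maximal probability. Replacing it by a most probable letter gives a sequence of mass at least $(1+c)/M$, where $c>0$ depends only on $P$. This replacement is at most $nd$-to-one. So there are at most $ndM\Delta/c$ such sequences, and $D\le\eta nd\Delta/c\le\Delta/2$.

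\emph{Step 2.} By Lemma \ref{pack} with $\kappa=1$, the other non-abundant sequences fit into the $M'$ remaining bins with loads at most $(1-\eta)/M$. Let $r_j\ge\eta/M$ be the room left below $1/M$ in bin $j$. Put $\theta_j=r_j/\sum_ir_i\ge\eta/M$. If $\mu$ is the total abundant mass, then $\sum_ir_i=\mu+\Delta-D$. Therefore
\begin{equation}\label{room}
\theta_j\mu\le r_j-\frac{\eta\Delta}{2M}.
\end{equation}

\emph{Step 3.} Put $\Theta_j=\theta_1+\dots+\theta_j$. The number $\sum_{k\in\cG}(\Theta_jN_k-\lfloor\Theta_jN_k\rfloor)w_k$ lies in $[0,T]$. Approximate it within $\rho$ by $\sum_ka_{j,k}w_k\in Y$, taking $a_{j,k}=0$ for $j=0$ and $j=M'$. Set $c_{j,k}=\lfloor\Theta_jN_k\rfloor+a_{j,k}$. Then $|c_{j,k}-\Theta_jN_k|\le2b_k$, so
\[
c_{j,k}-c_{j-1,k}\ge\theta_jN_k-4b_k\ge0 .
\]
These differences sum over $j$ to $N_k$. Put that many sequences of type $k$ into bin $j$. The bin gains a mass within $2\rho$ of $\theta_j\mu$. If $\Delta\ge4M\rho/\eta$, then (\ref{room}) shows that no new excess arises, and the error is $\Delta$. Otherwise the error is at most $\Delta+2M\rho\le5n^2M\rho$.\done

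\subsection{Proof of Theorem \ref{T4}}
A \emph{form} is a homogeneous polynomial in $\mathbb Z[X_1,\dots,X_d]$. Its \emph{norm} is the sum of the absolute values of its coefficients. A real number has \emph{cost at most $s$} if it equals $f(P)$ for a form $f$ of degree at most $s$ and norm at most $e^s$. Cost is subadditive under products.

\begin{lem}\label{ladder}
There is $\delta=\delta(P)\in(0,1)$ such that the following holds for $n\ge n_0(P,C)$ and all $M$ satisfying (\ref{range}). Let $y_0=1,y_1,\dots,y_J$, with $J\le n^d$, have cost at most $\delta n$ and satisfy $|y_{j-1}|\le C|y_j|$. Then $Y$ is $|y_J|$-dense.
\end{lem}
\pf{Proof} Let $k^*$ be a balanced type and $s=\lfloor\delta n\rfloor$. Choose a type $k^\circ\le k^*$ with sum $n-s$. Multiplying by a power of $\sum_iX_i$, we represent $y_j$ by a form of degree exactly $s$ and norm at most $(ed)^{\delta n}$. Then $w_{k^\circ}y_j$ is an integer combination, with the same coefficients, of masses $w_k$ with $\|k-k^*\|_1\le2\delta n$. Since $M\le e^{nH}$ and $H<\log d$, we can fix $\delta$ so small that these types are abundant and have $b_k\ge e^{\delta n}(ed)^{\delta n}$.

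Take a walk of $O(n)$ steps that follows the segment from $nP$ to $k^*$ within bounded distance. Its types are abundant, by concavity of entropy and (\ref{range}). Let $u_0,u_1,\dots$ be its masses $w_k$, followed by $w_{k^\circ}y_0,\dots,w_{k^\circ}y_J$. Since $w_{k^*}\le w_{k^\circ}\le1$, we have $|u_{i-1}|=O(|u_i|)$ throughout. Successive division with remainder writes each $t\in[0,T]$ as $\sum_ia_iu_i+r$, with integers $a_i$ and $|r|\le|y_J|$. Here $a_0=O(e^{nH}T)$, and $a_i=O(1)$ for $i\ge1$. By (\ref{budget}) and the choice of $\delta$, the total coefficient of each $w_k$ is at most $b_k$ in absolute value.\done

Next we produce small numbers of low cost. Consider the forms of degree $s$ in $d'\ge2$ chosen variables, with coefficients in $[0,e^{s/2}]$. There are at least $\exp\bigl(\frac s2\binom{s+d'-1}{d'-1}\bigr)$ of them, and their values at $P$ lie in $[0,e^{s/2}]$. By the pigeonhole principle, for all large $s$ there is a nonzero form $f_s$ in these variables, of degree $s$ and norm at most $e^s$, with
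\begin{equation}\label{pig}
|f_s(P)|\le\exp(-c_1s^{d'}),\qquad c_1=c_1(d)>0 .
\end{equation}

\pf{Proof of (a)} Since $\sum_iP_i=1$, some ratio $P_i/P_j$ is transcendental. Use (\ref{pig}) with these two variables, so that $y=f_s(P)\ne0$. Fix $s$, and apply Lemma \ref{ladder} to $y_j=y^j$, $j\le\delta n/s$. It shows that $Y$ is $\exp(-c_1\delta sn+O(1))$-dense. As $s$ is arbitrary, Lemma \ref{red} gives, for every $B$ and all large $n$,
\begin{equation}\label{trans}
\varepsilon_n(M)\le\max\{\Delta_n(M),e^{-nB}\}\qquad\text{for all $M$ satisfying (\ref{range})}.
\end{equation}
For $M\ge P_{\max}^{-n}+1$ we have $\Delta_n(M)\ge P_{\max}^n-1/M\ge P_{\max}^{2n}/2$. So (\ref{trans}) proves the claim for those $M$ that satisfy (\ref{range}). For larger $M$, the central limit theorem bounds $\Delta_n(M)$ below by a positive constant, and Theorem \ref{T1}(b) applies.

\pf{Proof of (b)} We use a theorem of Mikhailov \cite{Mik}, due to Nesterenko \cite{Nes} for $m=1$. For almost every $\xi\in\mathbb R^m$ there is $C$ such that every nonzero $g\in\mathbb Z[X_1,\dots,X_m]$ satisfies
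\[
\log|g(\xi)|\ge-C\bigl(\deg g+\log\|g\|_\infty\bigr)^{m+1},
\]
where $\|g\|_\infty$ is the largest absolute value of a coefficient. A nonzero form stays nonzero under the substitution $X_d=1-\sum_{i<d}X_i$. Hence, for almost every $P$, every nonzero form of degree at most $s$ and norm at most $e^s$ satisfies
\begin{equation}\label{mik}
|f(P)|\ge\exp(-C_1s^d).
\end{equation}

The load of a bin is $f(P)$ for a form $f$ of degree $n$ and norm at most $d^n$. For $M\ge2$ the form $Mf-(\sum_iX_i)^n$ is nonzero, because its coefficient of $X_1^n$ is $-1$ modulo $M$. Its norm is $e^{O(n)}$, so (\ref{mik}) gives the lower bound.

For the upper bound, use (\ref{pig}) with $d'=d$. Together with (\ref{mik}), it gives for every integer $s\ge s_1$ a number $z_s$ of cost at most $s$ with $c_1s^d\le-\log|z_s|\le C_1s^d$. Given an integer $j\ge0$, start from $x=j$. While $x\ge C_1s_1^d$, choose $s=\lfloor(x/C_1)^{1/d}\rfloor$ and replace $x$ by $x+\log|z_s|$. Each step keeps $x\ge0$ and reduces it by at least a fixed fraction. So the product $y_j$ of the chosen $z_s$ has cost $O(j^{1/d})$, and $-\log|y_j|=j+O(1)$. Lemma \ref{ladder} applies with $J$ of order $n^d$. Since $\Delta_n(M)=0$, Lemma \ref{red} completes the proof.\done

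\subsection{Proof of Theorem \ref{T3}}
If some $P_i$ is transcendental, (a) is (\ref{trans}) and (b) is vacuous. So let $F$ be a number field. Embed it in
\[
F_{\mathbb R}=\{(z_\sigma)_\sigma:\ z_\sigma\in\mathbb C,\ z_{\bar\sigma}=\overline{z_\sigma}\},\qquad\|z\|=\max_\sigma|z_\sigma| ,
\]
where $\cO$ is a full lattice.

\begin{lem}\label{mink}
There is $C_F$ with the following property. Let $\mathfrak a$ be a fractional ideal, and let $r_\sigma=r_{\bar\sigma}>0$ satisfy $\prod_\sigma r_\sigma\ge C_F\,\mathrm N\mathfrak a$. Then for every $z\in F_{\mathbb R}$ there is $y\in\mathfrak a$ with $|\sigma y-z_\sigma|\le r_\sigma$ for all $\sigma$.
\end{lem}
\pf{Proof} Let $C$ be the covering radius of $\cO$. For $C_F$ large, Minkowski's convex body theorem gives a nonzero $\nu\in\mathfrak a$ with $|\sigma\nu|\le r_\sigma/C$ for all $\sigma$. Take $y=\nu u$, where $u\in\cO$ is nearest to $z/\nu$.\done

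\begin{lem}\label{round}
Fix a positive integer $c$ and a finite subset of $F^\times$. Let $v_0,\dots,v_J\in F^\times$ have all ratios $v_{j-1}/v_j$ in this subset. Suppose that $y\in\sum_jv_jc\cO$, and that $y=\sum_jv_j\xi_j$ with $\xi_j\in F_{\mathbb R}$. Then $y=\sum_jv_ju_j$ with $u_j\in c\cO$ and $\|u_j-\xi_j\|\le C$, where $C$ depends only on $F$ and the fixed data.
\end{lem}
\pf{Proof} Write $y=\sum_jv_ju_j^0$ with $u_j^0\in c\cO$, and put $z_j=v_j^{-1}\sum_{i\le j}v_i(\xi_i-u_i^0)$. Then $z_J=0$ and
\[
\xi_j=u_j^0+z_j-(v_{j-1}/v_j)z_{j-1},
\]
with the last term absent for $j=0$. Let $c'$ be a positive integer that clears the denominators of the finite subset. Define $u_j$ by the same formula, with each $z_i$ replaced by a nearest point of $cc'\cO$. Then $u_j\in c\cO$ is within a bounded distance of $\xi_j$, and $\sum_jv_ju_j$ telescopes to $y$.\done

\pf{Proof of direct part} Choose $B'$ with $\max\{B,0\}<B'<A(R)$, and put $\rho=e^{-nB'}/M$, where $M=M_n$. By Lemma \ref{red}, it suffices to show that $Y$ is $\rho$-dense for large $n$.

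Choose optimizers $Q_\sigma=Q_{\bar\sigma}$ for $\alpha_\sigma$, with $Q_\iota=P$, and $Q_\fp$ for the relevant $\beta_\fp$. Move all of them except $Q_\iota$ slightly toward the uniform distribution $U$. We can arrange that all their entropies exceed $R$, and that the right side of (\ref{A}), evaluated at them, has a value $A'>B'$.

Since $\sum_iP_i=1$, the monomials in $P$ of some fixed degree $m$ span $F$ over $\mathbb Q$. Their $\mathbb Z$-span contains $c\cO$ for some positive integer $c$. Thus each $u\in c\cO$ is an integer combination of these monomials with coefficients $O(\|u\|)$.

Consider the polygon that runs from $P$ to $U$, and then from $U$ to each chosen $Q$ and back. Follow $n$ times this polygon, within bounded distance, by a walk of $O(n)$ types with sum $n-m$. Let $v_0,\dots,v_J$ be their masses $w_k$. Adding any $m$ letters to one of these types gives an abundant type, by concavity of entropy. Let $j(\sigma)=j(\bar\sigma)$ index a type within $O(1)$ of $nQ_\sigma$.

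Put $\mathfrak a=\sum_jv_jc\cO$. Since the walk passes near each $nQ_\fp$,
\[
\log\mathrm N\mathfrak a\le n\sum_{\fp\text{ relevant}}\log\mathrm N\fp\sum_iQ_{\fp,i}\ord_\fp P_i+O(1).
\]
Put $r_\iota=\rho$, and $r_\sigma=|\sigma v_{j(\sigma)}|\,e^{nH(Q_\sigma)}T$ for $\sigma\ne\iota$. Then $\prod_\sigma r_\sigma/\mathrm N\mathfrak a\ge e^{n(A'-B')-o(n)}\to\infty$. Given $t\in[0,T]$, Lemma \ref{mink} yields $y\in\mathfrak a$ with $|y-t|\le\rho$ and $|\sigma y|\le r_\sigma$ for $\sigma\ne\iota$. Since $|y|\le2T$ and $v_{j(\iota)}=e^{-nH+O(1)}$, we have
\[
|\sigma y/\sigma v_{j(\sigma)}|=O(e^{nH(Q_\sigma)}T)\qquad\text{for every }\sigma .
\]
Let the $\sigma$-coordinate of $\xi_j$ be $\sigma y/\sigma v_j$ if $j=j(\sigma)$, and $0$ otherwise. Then $y=\sum_jv_j\xi_j$. Apply Lemma \ref{round}, and expand each $u_j$ in the monomials of degree $m$. This writes $y$ as an integer combination of abundant $w_k$. Each coefficient is $O(n)$, plus $O(e^{nH(Q_\sigma)}T)$ when $k=nQ_\sigma+O(1)$. By (\ref{budget}), $y\in Y$.

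\pf{Proof of converse part} Let $\Gamma$ be the set of integers $M\in[e^{nR},2e^{nR}]$ with $\varepsilon_n(M)\le e^{-nB}$. For $M\in\Gamma$, take an optimal map. By Markov's inequality, fewer than $M/2$ loads differ from $1/M$ by more than $4e^{-nB}/M$. Likewise, fewer than $M/2$ bins contain more than $2(n+1)^dN_k/M$ sequences of some type $k$. Let $y_M$ be the load of a bin of neither kind. Every type present in this bin has $H(k/n)\ge R-o(1)$. By compactness of the simplex, we have uniformly in $M$
\begin{equation}\label{typ}
|y_M-1/M|\le4e^{-nB}/M,\qquad|\sigma y_M|\le e^{n\alpha_\sigma(R)+o(n)},\qquad\ord_\fp y_M\ge n\beta_\fp(R)-o(n)
\end{equation}
for all $\sigma$ and all relevant $\fp$. At the other primes, $\ord_\fp y_M\ge0$. The bounds on conjugates and orders also hold for any signed sum $y$ of boundedly many $y_M$. The product formula $\prod_\sigma|\sigma y|=\prod_\fp(\mathrm N\fp)^{\ord_\fp y}$, valid for $y\ne0$, therefore gives
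\begin{equation}\label{gap}
y=0\qquad\text{or}\qquad|y|\ge e^{-n(R+A(R))-o(n)}.
\end{equation}

Fix $B'\in(A(R),B)$ and an integer $r>B'/R$. Put $\lambda=\lfloor e^{n(R-B'/r)}\rfloor$. Suppose that the density of $\Gamma$ is bounded below along a subsequence. Then, for a fixed $\gamma>0$, some block of $\lambda$ consecutive integers contains a set $\Gamma_0\subset\Gamma$ with $|\Gamma_0|\ge\gamma\lambda$. At least $|\Gamma_0|^2/8$ pairs of its elements differ by $\gamma\lambda/4$ or more. So some $h_1\in[\gamma\lambda/4,\lambda]$ satisfies $|\Gamma_0\cap(\Gamma_0-h_1)|\ge\gamma^2\lambda/8$. Repeat the argument on this intersection. After $r$ steps we obtain $M_0$, and $h_1,\dots,h_r$ of order $\lambda$, such that $M_I=M_0+\sum_{i\in I}h_i\in\Gamma$ for all $I\subset\{1,\dots,r\}$. Now
\[
\sum_I\frac{(-1)^{|I|}}{M_I}=\int_0^{h_1}\!\!\cdots\!\int_0^{h_r}\frac{r!\,dx_r\cdots dx_1}{(M_0+x_1+\dots+x_r)^{r+1}}
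\]
has exact order $e^{-n(R+B')}$. By (\ref{typ}), $y=\sum_I(-1)^{|I|}y_{M_I}$ differs from it by $O(e^{-n(R+B)})$. So $y$ is nonzero and of order $e^{-n(R+B')}$, which contradicts (\ref{gap}).

The remaining assertions follow from (a), (b) and (\ref{E}), except for (\ref{rel}) at $R=H_\infty$. At that rate, the most probable sequences give $\Delta_n(M)\ge e^{-nE(R)}(1-e^{nR}/M)$, and the Chernoff bound gives $\Delta_n(M)\le e^{-nE(R)+o(n)}$. So (\ref{E}) holds in probability, which suffices.\done

\subsection{Proof of Theorem \ref{T5}}
Write $M=M_n$, and let $\Sigma$ consist of $2$ and the relevant primes.

\pf{Case $R>R_0$} By Theorem \ref{T3}(a) and (\ref{E}), it suffices to exclude that $\varepsilon_n(M)\le e^{-nB}$ for some $B>A(R)$ and infinitely many $n$. We use Ridout's theorem \cite{Rid}, \cite[Section 6.2]{BG}: for each $\gamma>0$, only finitely many pairs of coprime positive integers $a,b$ satisfy
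\[
|1-a/b|\prod_{\ell\in\Sigma}|ab|_\ell\le\max\{a,b\}^{-2-\gamma}.
\]
The derivation of (\ref{typ}) applies to any sequence of rate $R$. Write $My_M=a/b$ in lowest terms. Then $b=e^{O(n)}$ is composed of primes in $\Sigma$, and $a\le2b$. By (\ref{typ}), $\prod_{\ell\in\Sigma}|My_M|_\ell\le e^{nA(R)+o(n)}$. So the left side above is at most $b^{-2}e^{-n(B-A(R))+o(n)}$, and $My_M$ takes only finitely many values. Since $My_M\to1$, eventually $y_M=1/M$. The last bound in (\ref{typ}) then gives $R\le R_0$, a contradiction.

\pf{Case $R<R_0$} For each $\ell\in\Sigma$ there is $Q$ with $H(Q)>R$ and $\sum_iQ_i\ord_\ell P_i\le0$. For $\ell=2$, the sum can be made less than $-R/\log2$. Round $nQ$ down, and give the remaining counts to a letter of least order at $\ell$. The resulting type $k(\ell)$ has $\ord_\ell w_{k(\ell)}\le\ord_\ell(1/M)$ for large $n$. Hence
\begin{equation}\label{group}
1/M\in\sum_{\ell\in\Sigma}w_{k(\ell)}\mathbb Z .
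\end{equation}
Call a type \emph{light} if $w_k\le e^{-2\sqrt n}/M$. Fix a type $k^0=nP+O(1)$, whose total mass is $n^{-O(1)}$. The types $k^0$ and $k(\ell)$ are light and abundant.

If $R<H_\infty$, all types are light. If $R>H_\infty$, Cram\'er's theorem shows that at most $Me^{-nE(R)+o(n)}$ sequences are not light. Give each of them its own bin, and add sequences of type $k^0$ as long as the load stays at most $1/M$. This uses an exponentially small part of type $k^0$. These bins have excess $\Delta_n(M)$, and deficit $o(\Delta_n(M))$ because $Mw_{k^0}$ is exponentially small.

In both cases, $M'=(1-o(1))M$ bins and a mass of at most $M'/M$ remain. Add dummy sequences of type $k^0$ until this mass lies in $(M'/M-w_{k^0},M'/M]$. It suffices to give each of the bins $2,\dots,M'$ load exactly $1/M$, since bin $1$ then has no excess either.

We first do this fractionally. Spread each light type $k\ne k^0$ evenly over the bins $1,\dots,M_k$, where $M_k=\min\{M',\lceil N_ke^{-\sqrt n}\rceil\}$. If $M_k\ge2$, each of these bins gets at least $e^{\sqrt n}/2$ sequences of type $k$. The types with $M_k<M'$ add at most $(n+1)^de^{-\sqrt n}/M$ to any load. So type $k^0$ can be distributed to reach the required loads, with exponentially many of its sequences in every bin. For $j\ge2$, the types present in the bins $j,\dots,M'$ form the set
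\[
\mathcal C_j=\{k\text{ light}:\ N_k>(j-1)e^{\sqrt n}\}.
\]

This set is connected under moves of one count. Indeed, while $k_a\ge k_b+2$ for some $a,b$ with $P_a\ge P_b$, move a count from $a$ to $b$. This raises $N_k$ and does not raise $w_k$. At the end, $k_a\le k_b+1$ whenever $P_a\ge P_b$. This property gives $\sum_{a,b}(k_a-k_b)\log(P_a/P_b)\le O(1)$, hence $w_k=O(d^{-n})$, so it implies lightness. As long as $k$ is not balanced, moving a count from a largest to a smallest coordinate preserves the property and raises $N_k$. Finally, the balanced types are connected to each other.

So a walk of $O(n^d)$ steps inside $\mathcal C_j$ visits all of it, including the types $k(\ell)$. By (\ref{group}) and Lemma \ref{round} with $F=\mathbb Q$ and $c=1$, there are integers $c_{j,k}$, zero outside $\mathcal C_j$, such that
\[
\sum_kc_{j,k}w_k=(M'-j+1)/M
\]
and $c_{j,k}$ is within $O(n^d)$ of the fractional count of type $k$ in the bins $j,\dots,M'$. Let $c_{1,k}$ be the total remaining count, and put $c_{M'+1,k}=0$. The differences $c_{j,k}-c_{j+1,k}$ are nonnegative, because $e^{\sqrt n}/2$ exceeds the rounding errors. Putting that many sequences of type $k$ into bin $j$ gives the required loads.\done

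\section{Concluding remarks and Future study}
With a constant error, intrinsic randomness has an exact solution, as fixed-length source coding does. With an exponentially small error, the solution also depends on the arithmetic of the source.

Several points remain open. We have not determined the constant in front of $n^d$ in Theorem \ref{T4}(b), nor the error in the narrow window between the two ranges of that theorem. For algebraic sources, we have described the exceptional sizes only among powers of two, for rational $P$ and $R\notin\{R_0,H_\infty\}$. We have also not decided whether the exact formula holds at rates with $E(R)=A(R)<\infty$. An extension of Section VI to Markov sources is a natural next problem.

\end{document}
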